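\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sm}{\setminus}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\di}[1]{\langle #1\rangle}

\begin{document}
\title{The splitter theorem for infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We extend Seymour's splitter theorem and Tutte's wheels-and-whirls theorem to arbitrary infinite matroids. If an infinite 3-connected matroid $M$ has a 3-connected proper minor $N$ with at least four elements, then some single-element deletion or contraction of $M$ is 3-connected and has a minor isomorphic to~$N$. Unlike in the finite case, there are no exceptions. Moreover, $M$ can be built from $N$ through 3-connected minors, finitely many elements at a time, and every finite minor of $M$ extends to a finite 3-connected one.
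\end{abstract}

\section{Introduction}

Tutte~\cite{Tutte} proved that every non-empty finite 3-connected matroid, other than a wheel or a whirl, has an element that can be deleted or contracted without losing 3-connectivity. Seymour's splitter theorem~\cite{Seymour} says that, with similar exceptions, one can at the same time keep a given 3-connected minor, up to isomorphism. These two theorems are the basic tools for working with finite 3-connected matroids.

For infinite matroids, as axiomatized in~\cite{Axioms}, Bruhn and Wollan~\cite{BW} introduced higher connectivity. Aigner-Horev, Diestel and Postle~\cite{ADP} decomposed every connected matroid into circuits, cocircuits and 3-connected minors, and Bowler, Carmesin and Postle~\cite{BCP} showed how to recover the matroid from these pieces together with information at the ends of the decomposition tree. This reduces many questions to the 3-connected case, and raises the problem of whether the theorems of Tutte and Seymour are available there.

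We show that they are. To our knowledge, neither had been extended to infinite matroids, and it was not even known whether every infinite 3-connected matroid has a finite 3-connected minor with more than three elements. There are two difficulties. First, the finite proofs look for a removable element at the end of a maximal fan, and an infinite fan need not have an end. Second, an infinite matroid is in general not determined by its finite minors, so finite theorems do not carry over automatically. The transfer method of Bowler and Carmesin~\cite{BC}, for instance, requires that circuits and cocircuits have finite intersections. Our results need no assumption of this kind.

\subsection{Connectivity}

Let $(X,Y)$ be a partition of the ground set of a matroid $M$. Choose bases $I$ of $M|X$ and $J$ of $M|Y$, and a base $B\subseteq I\cup J$ of $M$. Put
\[
\lambda_M(X)=\lambda_M(Y)=|(I\cup J)\sm B|\in\mathbb N\cup\{\infty\}.
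\]
By \cite[Lemmas 14, 18 and 19]{BW}, this number does not depend on the choices made, $\lambda_M=\lambda_{M^*}$, and $\lambda_M$ is submodular:
\[
\lambda_M(U\cap V)+\lambda_M(U\cup V)\le\lambda_M(U)+\lambda_M(V).
\]
The matroid $M$ is \emph{$k$-connected} if $\lambda_M(X)\ge\min\{|X|,|Y|,k-1\}$ for every partition $(X,Y)$. We call $(X,Y)$ a \emph{2-separation} if $\lambda_M(X)\le1$ and $|X|,|Y|\ge2$. A matroid with at least four elements is 3-connected if and only if it has no 2-separation, and it is then simple and cosimple.

\subsection{Displayed minors and copies}

Given a base $B$ of $M$ and a set $Z\subseteq E(M)$, let $M\di Z$ be the minor with ground set $Z$ obtained by contracting $B\sm Z$ and deleting all other elements outside $Z$. We say that $B$ \emph{displays} this minor. Every minor of $M$ arises by contracting an independent set and deleting a coindependent set~\cite{Axioms}, so it is displayed by some base. If $B'$ is a base with $B\triangle B'\subseteq Z$, then $B'\cap Z$ is a base of $M\di Z$. If $Z'\subseteq Z$, then $M\di{Z'}$ is the minor of $M\di Z$ on $Z'$ displayed by $B\cap Z$.

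A \emph{copy} of a matroid $N$ is a matroid obtained from $N$ by renaming finitely many elements. For infinite $N$ this is stronger than being isomorphic to $N$.

\subsection{Statement of results}

Our main result is the following splitter theorem. The minor $N$ may be finite or infinite.

\begin{theorem}\label{main}
Let $M$ be an infinite 3-connected matroid, and let $N$ be a 3-connected proper minor of $M$ with at least four elements. Then there is an element $e$ such that $M\backslash e$ or $M/e$ is 3-connected and has a copy of $N$ as a minor.
\end{theorem}

In particular, the wheels and whirls have no infinite counterparts:

\begin{corollary}\label{ww}
Every infinite 3-connected matroid $M$ has an element $e$ such that $M\backslash e$ or $M/e$ is 3-connected.
\end{corollary}

Removing elements one by one need not take us from $M$ down to $N$. Our second theorem therefore works upwards.

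\begin{theorem}\label{up}
Let $B$ be a base of a 3-connected matroid $M$, and let $Z\subseteq E(M)$.
\begin{enumerate}
\item[\rm(i)] If $M\di Z$ is finite or 3-connected, then for every finite $X\subseteq E(M)$ there is a set $Z'\supseteq Z\cup X$ such that $Z'\sm Z$ is finite and $M\di{Z'}$ is 3-connected.
\item[\rm(ii)] If $M\di Z$ is 3-connected, then there is a well-ordered increasing chain $(Z_\alpha)_{\alpha\le\gamma}$ with $Z_0=Z$ and $Z_\gamma=E(M)$ such that every $M\di{Z_\alpha}$ is 3-connected, every $Z_{\alpha+1}\sm Z_\alpha$ is finite, and $Z_\alpha=\bigcup_{\beta<\alpha}Z_\beta$ for limit ordinals $\alpha$.
\end{enumerate}
\end{theorem}

The finite antecedent of (i) is a theorem of Bixby and Coullard~\cite{BixbyCoullard} on adding a prescribed element to a 3-connected minor. Part (i) transfers many finite theorems to all matroids; we give examples in Section~\ref{sec:cons}. It fails for 4-connectivity, as we show in Section~\ref{sec:higher}.

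Together, the two theorems give the other customary form of the splitter theorem. Here wheels and whirls are the usual finite ones.

\begin{theorem}\label{step}
Let $M$ and $N$ be as in Theorem~\ref{main}. If $N$ is a wheel, assume that $M$ has no larger wheel as a minor, and likewise for whirls. Then $M$ has a 3-connected minor $N'$ with an element $e$ such that $N'\backslash e$ or $N'/e$ is a copy of $N$.
\end{theorem}

Our terminology follows Oxley~\cite{Oxley} and~\cite{Axioms}. We write $X+e$ for $X\cup\{e\}$, $X-e$ for $X\sm\{e\}$, and $\cl$ and $\cl^*$ for closure and coclosure. We use three standard facts~\cite{Axioms}.
\begin{itemize}
\item A circuit and a cocircuit never meet in exactly one element.
\item If $B,B'$ are bases and $B'\sm B$ is finite, then $|B\sm B'|=|B'\sm B|$.
\item If $X$, $Y$ and $\{e\}$ partition the ground set, then exactly one of $e\in\cl(X)$ and $e\in\cl^*(Y)$ holds.
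\end{itemize}
The last of these says that $e$ is either a loop or a coloop of $M/X\backslash Y$.

\section{Definitions, and outline of proof}\label{sec:outline}

\subsection{Fans}

A \emph{triangle} is a circuit of size three, and a \emph{triad} is a cocircuit of size three. A \emph{fan} is a finite or infinite sequence $x_1,x_2,\dots$ of at least three distinct elements such that the sets
\[
T_i=\{x_i,x_{i+1},x_{i+2}\}
\]
are alternately triangles and triads.

We shall show that a counterexample to Theorem~\ref{main} contains a fan that can be prolonged for ever. This part of the argument follows the finite theory; see Coullard and Oxley~\cite{CO}, Oxley and Wu~\cite{OW}, and~\cite{Oxley}. The tools it needs are proved for infinite matroids in Section~\ref{sec:seps}. In a finite matroid such a fan would close up to a wheel or a whirl. In an infinite one it is infinite, and this is impossible:

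\begin{proposition}\label{nofan}
No 3-connected matroid contains an infinite fan.
\end{proposition}

We prove Proposition~\ref{nofan} in Section~\ref{sec:fans}, and Theorem~\ref{main} in Section~\ref{sec:main}.

\subsection{Finite witnesses}

A set $W\subseteq E(M)$ is \emph{$k$-connected in} $M$ if every $U\subseteq E(M)$ satisfies
\[
\lambda_M(U)\ge\min\{|W\cap U|,\,|W\sm U|,\,k-1\}.
\]
See Boros and Oxley~\cite{BO} for such sets in finite matroids. The displayed finite minors need not determine $M$, but they do detect its connectivity:

\begin{lemma}\label{witness}
Let $B$ be a base of a $k$-connected matroid $M$. For every finite $W\subseteq E(M)$ there is a finite set $Z_W\supseteq W$ such that $W$ is $k$-connected in $M\di Z$ whenever $Z_W\subseteq Z\subseteq E(M)$.
\end{lemma}

For finite matroids, small witnesses of this kind are usually found with blocking sequences~\cite{GHW}. We use compactness instead. The minor $M\di{Z_W}$ need not be $k$-connected itself. For $k\le3$, however, we can make it so by cutting off the small sides of its separations. This is done in Section~\ref{sec:up}, where Theorem~\ref{up} is proved.

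\section{Properties of 2-separations}\label{sec:seps}

\subsection{The connectivity function}

We first derive the few identities for $\lambda$ that we need. A much fuller calculus has been developed by Ehatamm, Nelson and Rivera Oma\~na~\cite{ENR}.

\begin{lemma}\label{add}
Let $(X,Y)$ be a partition of $E(M)$.
\begin{enumerate}
\item[\rm(i)] The value $\lambda_M(Y)$ is determined by $M|Y$ and $M/X$. It is zero if and only if these two matroids are equal.
\item[\rm(ii)] For every $C\subseteq X$ we have $\lambda_M(Y)=\lambda_{M|(C\cup Y)}(Y)+\lambda_{M/C}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every base $J$ of $M|Y$ contains a base $J'$ of $M/X$, and $\lambda_M(Y)=|J\sm J'|$ by definition. So $\lambda_M(Y)=0$ if and only if every base of $M|Y$ is a base of $M/X$. Since independent sets of $M/X$ are independent in $M|Y$, the claim follows.

(ii) Extend a base $I_C$ of $M|C$ to a base $I$ of $M|X$, and let $J$ be a base of $M|Y$. Choose $J_1\subseteq J$ so that $I_C\cup J_1$ is a base of $M|(C\cup Y)$. As $I\cup J_1$ spans $M$, there is a set $J_2\subseteq J_1$ such that $I\cup J_2$ is a base of $M$. In $M/C$, the sets $I\sm I_C$ and $J_1$ are bases of $X\sm C$ and of $Y$, and $(I\sm I_C)\cup J_2$ is a base. The three terms of the identity are therefore $|J\sm J_2|$, $|J\sm J_1|$ and $|J_1\sm J_2|$.
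\end{proof}

By (ii), symmetry and duality, $\lambda$ cannot increase when we pass to a minor: every minor $M'$ of $M$ satisfies $\lambda_{M'}(Y\cap E(M'))\le\lambda_M(Y)$. We use this throughout.

\begin{lemma}\label{single}
Let $Y\subseteq E(M)$ and $e\in E(M)\sm Y$.
\begin{enumerate}
\item[\rm(i)] If $e$ is a non-loop in $\cl(Y)$, then $\lambda_{M/e}(Y)=\lambda_M(Y)-1$; otherwise $\lambda_{M/e}(Y)=\lambda_M(Y)$. The dual statement holds for $M\backslash e$.
\item[\rm(ii)] If $e$ is spanned by $E(M)\sm(Y+e)$, then $\lambda_{M\backslash e}(Y)=\lambda_M(Y)$.
\item[\rm(iii)] If $e$ is not a loop, then $\lambda_M(Y+e)$ equals $\lambda_M(Y)-1$, $\lambda_M(Y)$ or $\lambda_M(Y)+1$, according as $e$ lies in both, exactly one or neither of $\cl(Y)$ and $\cl^*(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{add}(ii) with $C=\{e\}$. Put $Y'=E(M)\sm(Y+e)$, and recall that $e\in\cl(Y')$ if and only if $e\notin\cl^*(Y)$. This gives (ii). For (iii), apply (i) to both sides of $\lambda_{M/e}(Y)=\lambda_{M/e}(Y')$ and use $\lambda_M(Y')=\lambda_M(Y+e)$.
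\end{proof}

Suppose that $M$ is 3-connected and $(X,Y)$ is a 2-separation of $M\backslash e$. Then $\lambda_M(X)$ and $\lambda_M(Y)$ are at least~2, so Lemma~\ref{single}(i) gives $e\in\cl^*(X)\cap\cl^*(Y)$. Hence
\begin{equation}\label{sides}
\text{neither $X$ nor $Y$ spans $e$, and if $|X|=2$ then $X+e$ is a triad.}
\end{equation}
Dually, both sides of a 2-separation of $M/e$ span $e$ in $M$, and a side of size two forms a triangle with $e$.

\subsection{Torsos}

In this subsection, $(X,Y)$ is a partition of $E(M)$ with $\lambda_M(Y)\le1$. If $\lambda_M(Y)=0$, the \emph{torso} of $M$ on $Y$ is $M|Y$. If $\lambda_M(Y)=1$, a \emph{torso} on $Y$ is a minor with ground set $Y+x$, for some $x\in X$, in which $x$ is neither a loop nor a coloop. This is one part of the 2-sum decomposition constructed for infinite matroids in~\cite{ADP}. We need it in the following form.

\begin{lemma}\label{torso}
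\begin{enumerate}
\item[\rm(i)] Every minor of $M$ with ground set $Y$ equals $M|Y$ or $M/X$.
\item[\rm(ii)] Let $\lambda_M(Y)=1$. Then every base of $M$ displays a torso on $Y$. Every torso $Q$ on $Y$, with ground set $Y+x$ say, satisfies $Q\backslash x=M|Y$ and $Q/x=M/X$. Any two torsos on $Y$ differ only in the name of $x$.
\item[\rm(iii)] If $Q$ is a torso on $Y$, then $\lambda_Q(V)=\lambda_M(V)$ for all $V\subseteq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a minor has the form $(M/C)|Y$ with $C\subseteq X$. One of the two summands in Lemma~\ref{add}(ii) is zero. By Lemma~\ref{add}(i), the minor equals $M|Y$ if the first is zero, and $M/X$ if the second is.

(ii) Let $B$ be a base. As $\lambda_M(Y)\ne0$, the sets $B\cap X$ and $B\cap Y$ do not both span their sides, so some fundamental circuit with respect to $B$ meets both $X$ and $Y$. Hence there are $x\in X$ and $y\in Y$ such that $B\triangle\{x,y\}$ is a base. Then $M\di{Y+x}$ has a base containing $x$ and a base avoiding $x$, so it is a torso.

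Now let $Q$ be any torso, on $Y+x$ say. Then $Q/x$ has strictly fewer independent sets than $Q\backslash x$. By (i), this forces $Q\backslash x=M|Y$ and $Q/x=M/X$. So the independent sets of $Q$ are those of $M|Y$ and the sets $I+x$ with $I$ independent in $M/X$.

(iii) Restricting to $V$, or contracting the complement of $V$, gives the same result in $Q$ as in $M$. Apply Lemma~\ref{add}(i).
\end{proof}

\begin{lemma}\label{copy}
Let $N$ be a minor of $M$ without loops or coloops such that $|E(N)\cap X|\le1$. Let $M'$ be obtained from $M$ by deleting and contracting elements of $X$. If $\lambda_{M'}(Y)=\lambda_M(Y)$, then $M'$ has a copy of $N$ as a minor.
\end{lemma}

\begin{proof}
Let $Q$ be a torso of $M'$ on $Y$. It is also a torso of $M$. Of the deletions and contractions that produce $N$ from $M$, perform those in $X$ first, and call the result $M_1$. If $E(N)\cap X=\emptyset$, then $M_1$ is $M|Y$ or $M/X$, and both are minors of $Q$. If $E(N)\cap X=\{x\}$, then $x$ is neither a loop nor a coloop of $M_1$. So $\lambda_M(Y)=1$ and $M_1$ is a torso, which is a copy of $Q$.
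\end{proof}

\subsection{Crossing 2-separations}

For finite matroids, the next two lemmas are due to Bixby~\cite{Bixby} and Tutte~\cite{Tutte}. In both, we apply submodularity to the four corners of two separations.

\begin{lemma}\label{bixby}
Let $e$ be an element of an infinite 3-connected matroid $M$. If neither $M\backslash e$ nor $M/e$ is 3-connected, then $e$ lies in a triangle or a triad.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a 2-separation of $M\backslash e$, and $(U,V)$ one of $M/e$. Since $\lambda_{M\backslash e}(U)\le\lambda_M(U)\le2$, submodularity gives
\[
\lambda_{M\backslash e}(X\cap U)+\lambda_{M\backslash e}(Y\cap V)\le3.
\]
Both $U$ and $V$ span $e$, so by Lemma~\ref{single}(ii) we may replace $\lambda_{M\backslash e}$ by $\lambda_M$ here. Hence one of $X\cap U$ and $Y\cap V$ has at most one element. By symmetry, so does one of $X\cap V$ and $Y\cap U$. The union of these two small corners is one of $X,Y,U,V$. This set thus has exactly two elements, and \eqref{sides} or its dual applies.
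\end{proof}

\begin{lemma}\label{triangle}
Let $\{e,f,g\}$ be a triangle of an infinite 3-connected matroid $M$. If neither $M\backslash e$ nor $M\backslash f$ is 3-connected, then some triad contains $e$ and exactly one of $f$ and $g$.
\end{lemma}

\begin{proof}
Suppose there is no such triad, and put $M'=M\backslash\{e,f\}$. By \eqref{sides}, there are partitions $(X,X')$ and $(Y,Y')$ of $E(M')$, with $g\in X\cap Y$, such that $(X,X'+f)$ is a 2-separation of $M\backslash e$ and $(Y,Y'+e)$ is a 2-separation of $M\backslash f$. By \eqref{sides} and our assumption, $|X|\ge3$ and $|X'|,|Y'|\ge2$.

Lemma~\ref{single}(ii) gives $\lambda_{M\backslash e}(X')=\lambda_M(X')\ge2$, whereas $\lambda_{M\backslash e}(X'+f)\le1$. So $f\in\cl(X')$ by Lemma~\ref{single}(iii). In the same way, $e\in\cl(Y')$. It follows that each of the sets $X'+g$, $Y'+g$ and $X'\cup Y'$ spans both $e$ and $f$. By Lemma~\ref{single}(ii),
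\begin{equation}\label{agree}
\text{$\lambda_{M'}$ and $\lambda_M$ agree on $X\cap Y'$, on $X'\cap Y$ and on $X\cap Y$.}
\end{equation}

We claim that the fourth corner $Z=X'\cap Y'$ satisfies $\lambda_{M'}(Z)\ge1$. It is not empty, since otherwise $f\in\cl(X')\subseteq\cl(Y)$, contrary to \eqref{sides}. If $|Z|\ge2$, then $\lambda_{M\backslash e}(Z)=\lambda_M(Z)\ge2$, and deleting $f$ lowers this by at most one. If $Z=\{z\}$ and $\lambda_{M'}(Z)=0$, then $z$ is a coloop of $M'$. Then $\{e,f,z\}$ is a triad of $M$, which we have excluded. This proves the claim.

Since $\lambda_{M'}(X),\lambda_{M'}(Y)\le1$, submodularity and \eqref{agree} now give
\[
\lambda_M(X\cap Y)\le1\qquad\text{and}\qquad\lambda_M(X\cap Y')+\lambda_M(X'\cap Y)\le2.
\]
The first inequality implies $X\cap Y=\{g\}$, so $|X\cap Y'|\ge2$. The second then implies $\lambda_M(X'\cap Y)=0$, so $X'\cap Y=\emptyset$. Thus $Y=\{g\}$, although $Y$ is a side of a 2-separation.
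\end{proof}

\section{Infinite fans}\label{sec:fans}

A finite segment of a fan can be attached to the rest of the matroid at both of its ends. We show that the tail of an infinite fan is attached only at its beginning, even in the presence of infinite circuits.

\begin{proof}[Proof of Proposition~\ref{nofan}]
Let $x_1,x_2,\dots$ be an infinite fan in a matroid $M$. Dropping its first term if necessary, we may assume that $T_i$ is a triangle for odd $i$ and a triad for even $i$. Put
\[
F=\{x_3,x_4,x_5,\dots\}\qquad\text{and}\qquad S=\{x_3,x_5,x_7,\dots\}.
\]
The triangles $T_3,T_5,\dots$ show that $S$ spans $F$. Let $I\subseteq S$ be a base of $M|F$, and let $J$ be a base of $M\backslash F$.

For $k\ge2$, the triad $T_{2k}$ meets $S\cup J$ only in $x_{2k+1}$. So no circuit contained in $I\cup J$ contains any of $x_5,x_7,\dots$. A circuit in $(I\cup J)-x_3$ would therefore lie in $J$, which is impossible. Hence $(I\cup J)-x_3$ is independent, and $\lambda_M(F)\le1$. As $x_1,x_2\notin F$, the set $F$ is a side of a 2-separation.
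\end{proof}

\section{Removing an element}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Call an element $x$ \emph{deletable} if $M\backslash x$ has a copy of $N$ as a minor, and \emph{contractible} if $M/x$ does. Suppose the theorem fails. Then $M\backslash x$ is not 3-connected for any deletable $x$, and $M/x$ is not 3-connected for any contractible $x$. This assumption is invariant under duality.

Call a finite fan $x_1,\dots,x_n$ \emph{open} if either $T_{n-2}$ is a triangle and $x_{n-1}$ is contractible, or $T_{n-2}$ is a triad and $x_{n-1}$ is deletable. We first show that
\begin{equation}\label{start}
\text{$M$ has an open fan of length 3.}
\end{equation}

As $N$ is a proper minor, we may assume by duality that some element $e$ is contractible. If $e$ lies in a triangle, we are done. If not, then $P=M/e$ is simple and cosimple, and it has a 2-separation $(X,Y)$. Fix a copy of $N$ that is a minor of $P$. As this copy is 3-connected, one side, $X$ say, contains at most one of its elements.

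By Lemma~\ref{single}(iii), every 2-element set has connectivity 2 in $P$, so $|X|\ge3$. At most one element of $X$ lies in $\cl_P(Y)$: contracting two such elements would lower $\lambda_P(Y)$ by two, since $P$ is simple. Dually, at most one element of $X$ lies in $\cl^*_P(Y)$. Pick $f\in X$ in neither set. By Lemma~\ref{single}(i),
\[
\lambda_{P/f}(Y)=\lambda_{P\backslash f}(Y)=\lambda_P(Y).
\]
By Lemma~\ref{copy}, the element $f$ is both contractible and deletable. By Lemma~\ref{bixby}, it lies in a triangle or a triad of $M$. This proves \eqref{start}.

Next we show that
\begin{equation}\label{spread}
\text{if $\{x,y,z\}$ is a triangle and $y$ is contractible, then $x$ and $z$ are deletable.}
\end{equation}
In $M/y$ the set $X=\{x,z\}$ is a circuit. So it has connectivity at most~1, and it contains at most one element of any copy of $N$ that is a minor of $M/y$. By Lemma~\ref{single}(ii), deleting $x$ from $M/y$ does not change the connectivity of the complement of $X$. Hence $x$ is deletable by Lemma~\ref{copy}, and so is $z$ by symmetry.

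Now let $x_1,\dots,x_n$ be an open fan. We show how to prolong it. By duality, assume that $T_{n-2}$ is a triangle and $x_{n-1}$ is contractible. By \eqref{spread}, both $x_{n-2}$ and $x_n$ are deletable. Lemma~\ref{triangle} therefore gives a triad $T$ that consists of $x_n$, one of $x_{n-2}$ and $x_{n-1}$, and an element $z\notin T_{n-2}$.

The element $z$ is new. To see this, put $F=\{x_1,\dots,x_{n-1}\}$. Every term of the fan after the second lies in the closure or the coclosure of the set of its predecessors, so $\lambda_M(F)\le2$ by Lemma~\ref{single}(iii). If $z$ were in $F$, then $x_n$ would lie in both $\cl(F)$ and $\cl^*(F)$, giving $\lambda_M(F+x_n)\le1$. This is impossible, because $M$ is infinite and 3-connected.

If $n\ge5$, then $x_{n-2}\notin T$, as otherwise $T$ would meet the triangle $T_{n-4}$ in exactly one element. If $n\le4$, then interchanging $x_{n-2}$ and $x_{n-1}$ changes none of the sets $T_i$. So, possibly after this interchange, $T=\{x_{n-1},x_n,z\}$. As $x_n$ is deletable, $x_1,\dots,x_n,z$ is an open fan.

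Start with the fan from \eqref{start} and repeat this step. Once the fan has five terms, it is only ever extended and never reordered. We thus obtain an infinite fan, contradicting Proposition~\ref{nofan}.
\end{proof}

\section{Building the matroid from below}\label{sec:up}

Throughout this section, minors are displayed by a fixed base $B$ of $M$, and $E=E(M)$.

\subsection{Finite witnesses for connectivity}

\begin{lemma}\label{one}
Let $U\subseteq E$ and $\ell\in\mathbb N$. If $\lambda_M(U)\ge\ell$, then $\lambda_{M\di Z}(U\cap Z)\ge\ell$ for some finite $Z\subseteq E$.
\end{lemma}

\begin{proof}
Extend $B\cap U$ to a base $I$ of $M|U$, and $B\sm U$ to a base $J$ of $M\backslash U$. Then $\lambda_M(U)=|I\sm B|+|J\sm B|$. Choose $I_0\subseteq I\sm B$ and $J_0\subseteq J\sm B$ with $|I_0|+|J_0|=\ell$. Extend $(B\cap U)\cup I_0$ to a base $B_1\subseteq B\cup I_0$, and $(B\sm U)\cup J_0$ to a base $B_2\subseteq B\cup J_0$. As $B_1\sm B$ and $B_2\sm B$ are finite, so is
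\[
Z=(B\triangle B_1)\cup(B\triangle B_2).
\]
The sets $B\cap Z$, $B_1\cap Z$ and $B_2\cap Z$ are bases of $M\di Z$. Hence $(B\cap Z\cap U)\cup I_0$ and $((B\cap Z)\sm U)\cup J_0$ are independent in $M\di Z$. They lie on opposite sides of $U$, and their union contains the base $B\cap Z$ and $\ell$ further elements. So $\lambda_{M\di Z}(U\cap Z)\ge\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{witness}]
For $U\subseteq E$, put $\ell(U)=\min\{|W\cap U|,|W\sm U|,k-1\}$. Then $\lambda_M(U)\ge\ell(U)$. By Lemma~\ref{one}, there is a finite set $Z(U)$ with
\[
\lambda_{M\di{Z(U)}}(U\cap Z(U))\ge\ell(U).
\]
This remains true when we enlarge $Z(U)$, so we may assume that $W\subseteq Z(U)$.

The subsets of $E$ that agree with $U$ on $Z(U)$ form an open neighbourhood of $U$ in the compact space $2^E$. Finitely many of these neighbourhoods, those of $U_1,\dots,U_m$ say, cover $2^E$. Put $Z_W=Z(U_1)\cup\dots\cup Z(U_m)$.

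Now let $Z\supseteq Z_W$ and $U\subseteq Z$. Then $U$ agrees with some $U_i$ on $Z(U_i)$. As $M\di{Z(U_i)}$ is a minor of $M\di Z$, we obtain $\lambda_{M\di Z}(U)\ge\ell(U_i)=\ell(U)$.
\end{proof}

\subsection{Cutting off small sides}

\begin{lemma}\label{trim}
Let $k\in\{2,3\}$, and let $W\subseteq Z\subseteq E$ be such that $Z\sm W$ is finite and $W$ is $k$-connected in $M\di Z$. If $k=3$, assume that $M\di W$ has no loops or coloops. Then $M\di{Z'}$ is $k$-connected for some $Z'$ with $W\subseteq Z'\subseteq Z$.
\end{lemma}

\begin{proof}
Choose a minimal set $Z'$ between $W$ and $Z$ such that $W$ is $k$-connected in $P=M\di{Z'}$. Suppose that $P$ is not $k$-connected. Then $Z'$ has a partition $(X,Y)$ with
\[
\ell:=\lambda_P(Y)<\min\{|X|,|Y|,k-1\}.
\]
One side, $X$ say, contains at most $\ell$ elements of $W$. We find a displayed torso $Q$ of $P$ on $Y$ whose ground set contains $W$.

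If $\ell=0$, take $Q=M\di Y$. If $\ell=1$ and $X\cap W=\emptyset$, take the torso provided by Lemma~\ref{torso}(ii). If $\ell=1$ and $X\cap W=\{w\}$, take $Q=M\di{Y+w}$. This is a torso, because $w$ is neither a loop nor a coloop of its minor $M\di W$.

As $|X|>\ell$, the ground set of $Q$ is a proper subset of $Z'$. Every partition of $E(Q)$ has a side $V\subseteq Y$, and $\lambda_Q(V)=\lambda_P(V)$ by Lemma~\ref{torso}(iii). So $W$ is $k$-connected in $Q$, contrary to the choice of $Z'$.
\end{proof}

\subsection{Proof of Theorem~\ref{up}}

\begin{proof}[Proof of {\rm(i)}]
We may assume that $M$ is infinite, and put $N=M\di Z$. We enlarge $X$ as follows. If $Z$ is finite, we arrange that $Z\subseteq X$ and $|X|\ge2$. If $Z$ is infinite, so that $N$ is 3-connected, we arrange that $|X\cap Z|\ge4$.

We first extend $N$ to a 2-connected minor. Let $Z_X$ be given by Lemma~\ref{witness} for $k=2$. A partition of $M\di{Z\cup Z_X}$ of connectivity zero splits neither $X$ nor $Z$, and hence does not split $Z\cup X$. So $Z\cup X$ is 2-connected in this matroid. Lemma~\ref{trim} yields a set $W\supseteq Z\cup X$ such that $W\sm Z$ is finite and $N_1=M\di W$ is 2-connected. In particular, $N_1$ has no loops or coloops.

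By Lemma~\ref{trim} for $k=3$, it now suffices to make $W$ 3-connected in a displayed minor with only finitely many further elements. If $Z$ is finite, then so is $W$, and Lemma~\ref{witness} does this. So assume that $Z$ is infinite.

Call $z\in Z$ a \emph{partner} of $x\in W\sm Z$ if there is a set $U\subseteq W$ with $x\in U$, $U\cap Z=\{z\}$ and $\lambda_{N_1}(U)\le1$. We claim that
\begin{equation}\label{partner}
\text{every $x\in W\sm Z$ has at most one partner.}
\end{equation}
Suppose that $U$ and $U'$ witness distinct partners $z$ and $z'$. As $N_1$ is 2-connected and $x\in U\cap U'$, we have $\lambda_{N_1}(U\cap U')\ge1$. By submodularity, $\lambda_{N_1}(U\cup U')\le1$. Hence $\lambda_N(\{z,z'\})\le1$, although $N$ is infinite and 3-connected. This proves \eqref{partner}.

Let $A$ consist of $X$, the elements of $W\sm Z$, and all their partners. By \eqref{partner}, this set is finite. Let $Z_A$ be given by Lemma~\ref{witness} for $k=3$, and put $P=M\di{W\cup Z_A}$. We show that $W$ is 3-connected in $P$.

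As $N_1$ is 2-connected, every partition of $E(P)$ that splits $W$ has connectivity at least~1. Suppose that $\lambda_P(U)=1$ for a set $U$ with $|W\cap U|,|W\sm U|\ge2$. As $N$ is 3-connected, we may assume that $|U\cap Z|\le1$. Then $U$ contains some $x\in W\sm Z$, and any element of $U\cap Z$ is a partner of $x$. So $W\cap U\subseteq A$, and therefore $|A\cap U|\ge2$. Also $|A\sm U|\ge3$, since $A$ contains four elements of $Z$. As $A$ is 3-connected in $P$, this gives $\lambda_P(U)\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We define the chain recursively. If $Z_\alpha\ne E$, obtain $Z_{\alpha+1}$ from (i), with $X$ consisting of an element outside $Z_\alpha$. At a limit ordinal $\alpha$, take the union of the earlier sets. Then $M\di{Z_\alpha}$ is 3-connected. Indeed, given a partition of $Z_\alpha$, choose two elements from each side, or the whole side if it is smaller. These finitely many elements lie in some $Z_\beta$ with $\beta<\alpha$. If the partition violated 3-connectivity, then so would its restriction to the minor $M\di{Z_\beta}$. The chain is strictly increasing, so it reaches $E$.
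\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{ww}]
Theorem~\ref{up}(i), with $Z=\emptyset$ and $|X|=4$, gives a finite 3-connected minor $N$ with at least four elements. Apply Theorem~\ref{main}.
\end{proof}

The next proof uses the finite splitter theorem~\cite{Seymour,Oxley} in the following form. Let $N$ be a 3-connected minor, with at least four elements, of a finite 3-connected matroid $P$. Assume that if $N$ is a wheel or a whirl, then $P$ has no larger wheel or whirl, respectively, as a minor. Then there are 3-connected matroids $P_0\cong N,\ P_1,\dots,P_n=P$, each of which but the last is a single-element deletion or contraction of the next.

\begin{proof}[Proof of Theorem~\ref{step}]
Choose a base that displays $N$. By Theorem~\ref{up}(i), there is a 3-connected minor $P$ of $M$ that has $N$ as a minor and for which $n=|E(P)\sm E(N)|$ is finite and positive. If $N$ is finite, take $N'=P_1$ from the finite theorem.

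Suppose that $N$ is infinite. Since a copy renames only finitely many elements, every copy of $N$ that is a minor of $P$ misses exactly $n$ elements of $P$. Applying Theorem~\ref{main} $n-1$ times, starting with $P$, we reach a 3-connected minor with just one element outside a copy of $N$.
\end{proof}

Let $\mathcal M$ be a minor-closed class of finite matroids. A 3-connected matroid $N\in\mathcal M$ is a \emph{splitter} for $\mathcal M$ if no 3-connected member of $\mathcal M$ has a proper minor isomorphic to $N$.

\begin{corollary}
Let $M$ be a 3-connected matroid, finite or infinite.
\begin{enumerate}
\item[\rm(i)] Let $N$ be a splitter for $\mathcal M$. If $M$ has a minor isomorphic to $N$ and all its finite minors lie in $\mathcal M$, then $M\cong N$.
\item[\rm(ii)] If $M$ has a $U_{2,4}$-minor, then every two elements of $M$ lie in a common $U_{2,4}$-minor.
\item[\rm(iii)] If $M$ has at least four elements, then it has $U_{2,4}$ or $M(K_4)$ as a minor.
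\end{enumerate}
\end{corollary}

\begin{proof}
For finite $M$, statement (i) is the definition of a splitter, (ii) is a theorem of Seymour~\cite{Seymour81}, and (iii) follows from the wheels-and-whirls theorem. If $M$ is infinite, Theorem~\ref{up}(i) gives a finite 3-connected minor to which the finite statement can be applied. For (i), choose it to contain the given minor and one further element. For (ii), choose it to contain the given minor and the two given elements. For (iii), choose it to have at least four elements.
\end{proof}

For example, $R_{10}$ is a splitter for the regular matroids~\cite{Seymour}. So no infinite 3-connected matroid whose finite minors are all regular has an $R_{10}$-minor.

\section{Higher connectivity}\label{sec:higher}

Theorem~\ref{up}(i) does not extend to 4-connectivity. Let $M$ be the finite-cycle matroid of the square grid on $\mathbb Z^2$. The grid is 4-connected and has no triangles, so it is 4-connected in the sense of Tutte. Since Tutte connectivity of a graph agrees with the connectivity of its finite-cycle matroid~\cite{Bruhn}, the matroid $M$ is 4-connected. Every finite minor of $M$ is the cycle matroid of a planar graph. If it is non-empty, then by Euler's formula it has a circuit or a cocircuit with at most three elements. Hence $M$ has no finite 4-connected minor with six or more elements.

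What survives for every $k$ is the corresponding statement for infinite sets.

\begin{proposition}
Let $B$ be a base of a $k$-connected matroid $M$. Every infinite set $Z_0\subseteq E(M)$ lies in a set $Z$ of the same cardinality such that $M\di Z$ is $k$-connected.
\end{proposition}

\begin{proof}
Let $Z_{n+1}$ be the union of the sets $Z_W$ from Lemma~\ref{witness}, taken over all finite $W\subseteq Z_n$, and put $Z=\bigcup_n Z_n$. Then $|Z|=|Z_0|$, and every finite subset of $Z$ is $k$-connected in $M\di Z$. Given a partition of $Z$, apply this to a set made up of $k-1$ elements from each side, or of the whole side if it is smaller.
\end{proof}

\end{document}
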